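\documentclass[onecolumn,useAMS]{mnras}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\title[The GRB Hubble diagram with unknown selection]{Reconstructing the Hubble diagram of gamma-ray bursts without knowing the selection function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hubble diagram of gamma-ray bursts (GRBs) can be reconstructed beyond the range of type-Ia supernovae when the selection function is unknown. The burst rate, the evolution of the population along the luminosity correlation, the shape of the correlation and its scatter are also left as unknown functions, and the luminosity may evolve as an unknown power of $1+z$. The distance is unique for every admissible population if and only if the supernova distance is not proportional to a difference of two powers of $1+z$. The flat $\Lambda$CDM and $\omega$CDM distances meet this condition, and for Gaussian scatter it is not needed. We give a training loss whose minimizer converges to the true Hubble diagram. For the Combo-relation we derive a closed-form estimator in which the errors of two auxiliary networks enter only at second order. Under stated learning rates it has error $O(N^{-1/2})$ and an asymptotically valid confidence band, whereas the usual calibration has a bias that does not decrease with the number $N$ of bursts. The results are analytic, and no catalogue is refitted.
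\end{abstract}

\begin{keywords}
gamma-ray burst: general -- distance scale -- methods: statistical
\end{keywords}

\section{Introduction}

The expansion history of the Universe is well measured by type-Ia supernovae (SNe Ia) and baryon acoustic oscillations up to $z\approx2$. The next precise distance is that of the cosmic microwave background. Gamma-ray bursts (GRBs) are seen up to $z\approx9$, so they are among the few probes of the interval in between.

GRB distances come from empirical correlations, such as the Amati relation (Amati et al. 2002) and the Combo-relation (Izzo et al. 2015). To avoid assuming a cosmological model, the correlation is usually fitted where SNe Ia supply the distance and then applied to more remote bursts (Liang et al. 2008). This requires the \emph{detected} bursts to follow the same correlation at all redshifts. Both evolution and selection can violate the requirement.

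Tang et al. (2021, hereafter T21) addressed this problem with deep learning. They extrapolated the Pantheon distances to $z=10$, reported no evident redshift dependence of the Combo-relation, and obtained $\Omega_{\rm M}=0.280^{+0.049}_{-0.057}$ from the calibrated bursts. Later work improved the networks and their covariances (Shah et al. 2024; Hong et al. 2026a). Muccino et al. (2021, 2026) found the slope to be constant across narrow redshift bins. However, Hong et al. (2026b) showed that an unmodelled redshift trend biases the cosmology inferred from the Combo-relation. Caterino et al. (2026) concluded that a complete treatment of selection is still required.

The usual correction is that of Efron \& Petrosian (1992), reviewed for GRBs by Bargiacchi et al. (2024). It needs a specified truncation boundary and a distance-redshift relation. A Combo burst must trigger a detector, have a measurable spectrum and plateau, and obtain a redshift, and the probability of all this is not known. Petrosian et al. (2022) have also argued that empirical correlations alone cannot give distances without circularity.

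In this paper we show that the selection function does not have to be known. We keep the independence of cosmological model sought by T21, but we remove their extrapolation, their neglect of selection, and their restriction to a linear, Gaussian, non-evolving relation.

Several ideas are borrowed. Conditioning on the selected variable is the principle of the inverse Tully--Fisher relation (Schechter 1980) and of semiparametric odds-ratio models (Liang \& Qin 2000; Chan 2013), for which doubly robust estimators are known (Tchetgen Tchetgen et al. 2010). We also use score matching (Hyv\"arinen 2005, 2007) and cross-fitting (Chernozhukov et al. 2018). To our knowledge, the uniqueness theorems and the distance estimators built on them are new.

Section 2 determines when distance can be separated from selection and evolution. Section 3 constructs the distance calibration and the resulting constraints on cosmological models. Section 4 discusses the results and their limits.

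\section{Separating the redshift dependence of Combo-relation from distance}

The Combo-relation states that $L_0\tau/|1+\alpha|\propto E_{p,i}^{\gamma}$. Here $L_0=4\pi d_L^2F_0$ is the plateau luminosity, $\tau$ is the rest-frame plateau duration, $\alpha$ is the late decay index and $E_{p,i}$ is the rest-frame peak energy. We work with observer-frame quantities, in fixed units, and define
\begin{equation}
\zeta=\ln(1+z),\qquad m=2\ln d_L,\qquad
f=\ln\frac{4\pi F_0\tau_{\rm obs}}{|1+\alpha|},\qquad c=\ln E_{p,\rm obs}.
\end{equation}
The distance modulus is $\mu=(2.5/\ln10)\,m+{\rm const}$. The relation becomes
\begin{equation}\label{eq:combo}
f-\gamma c=a+\beta\zeta-m+\text{scatter},
\end{equation}
with $\beta=1+\gamma$ in the absence of evolution.\footnote{The $k$-correction $(1+z)^{\Gamma-2}$ is to be left out of $f$. A common photon index $\Gamma$ then only shifts $\beta$ and the index $\lambda$ below. If $\Gamma$ varies, Theorems 1 and 2 apply at each fixed $\Gamma$, and in Section 3 the known term $(\Gamma-2)\zeta$ is added to the trial $m$.}

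The existing tests do not establish that detected bursts obey equation (\ref{eq:combo}) at all redshifts. Suppose that the parent population obeys it exactly, with Gaussian scatter $\sigma$, and that bursts are detected with probability
\begin{equation}\label{eq:gaussS}
S=\exp\left[-(f-\gamma c-f_1)^2/2\sigma_S^2\right].
\end{equation}
For large $f_1$ nearly all bursts lie on the rising side of this function. Multiplying the two Gaussians gives, for the detected bursts,
\begin{equation}\label{eq:shrink}
f-\gamma c\sim\mathcal N\!\left[(1-\epsilon)(a+\beta\zeta-m)+\epsilon f_1,\ (1-\epsilon)\sigma^2\right],
\qquad \epsilon=\frac{\sigma^2}{\sigma^2+\sigma_S^2}.
\end{equation}
Every narrow redshift bin has the same slope, the same scatter and Gaussian residuals. Nevertheless, the distance read from equation (\ref{eq:combo}) has mean $m-\epsilon(m-\beta\zeta)+{\rm const}$. For $\gamma=0.856$ and flat $\Lambda$CDM with $\Omega_{\rm M}=0.3$, the bias between $z=1$ and $z=3$ is $-1.53\epsilon$ mag. This is $-0.31$ mag for $\sigma_S=2\sigma$, however large the sample.

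The fits of T21 leave room for such an effect. Their decimal intercepts and slopes, with symmetrized errors, are $(49.775\pm0.273,\ 0.779\pm0.111)$ for $z<2$ and $(50.198\pm0.418,\ 0.713\pm0.151)$ for $z>2$. Each parameter agrees separately, but the two lines differ by $0.25$ dex at 400 keV. Their analysis cannot tell how much of this is due to evolution, selection or the extrapolated distances.

We therefore adopt a more general description. Let $\bm c\in\mathbb R^d$ collect the distance-independent observables, such as the logarithms of peak energy, durations and flux ratios. Their rest-frame values are $\bm x=\bm c+\bm\nu\zeta$, with $\bm\nu$ known. Let the energy evolve as $(1+z)^{\lambda-1}$, so that the de-evolved logarithmic energy is
\begin{equation}
y=f+M(\zeta),\qquad M=m-\lambda\zeta .
\end{equation}
By a luminosity correlation we mean any redshift-independent conditional density $q(y|\bm x)$. The density of catalogued bursts is
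\begin{equation}\label{eq:model}
p(z,\bm c,f)=G(z,\bm c)\,S(\bm c,f)\,q\big(f+M(\zeta)\,\big|\,\bm c+\bm\nu\zeta\big).
\end{equation}
The factor $S$ describes the response of the instruments to the signal that reaches them. A trigger on prompt flux is included by putting the ratio of prompt flux to plateau fluence in $\bm c$. The factor $G$ contains the burst rate, the evolution of the distribution of $\bm x$, and the redshift dependence of spectroscopic success. All of $G$, $S$, $q$ and $\lambda$ are unknown. The likelihood of D'Agostini (2005), used by T21, corresponds to $S=1$, $\lambda=1$ and a Gaussian $q$ with linear mean.

Write $u=\partial_y\ln q$, $K=\partial_yu$ and $s=\partial_f\ln S$. We make three assumptions.
\begin{itemize}
\item[(A1)] Hubble's law holds: $d_L/z$ extends to a positive $C^1$ function on $[0,z_{\max}]$.
\item[(A2)] Some kind of burst can be seen at every redshift if it is bright enough. Precisely, $S$ is positive and $C^1$ above a continuous floor $f_0(\bm c)$, and there is a non-empty open set $X$ such that $G>0$ for $0<z<z_{\max}$ and $\bm x\in X$.
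\item[(A3)] The bright tail is not an exact power law. Precisely, $q>0$, $u$ is $C^2$, and for each $\bm x\in X$ there are arbitrarily large $y$ with $K(y,\bm x)\ne0$.
\end{itemize}
The set $X$ may be arbitrarily small, and nothing is required below the floor. Some condition like (A3) is necessary, because shifting a pure power law only changes its normalization, which $G$ absorbs.

The derivative $\partial_f\ln p$ does not contain $G$. Hence a second model, marked by tildes, can give the same $p$ only if
\begin{equation}\label{eq:rival}
u(f+M,\bm x)+s(\bm c,f)=\tilde u(f+\tilde M,\bm x)+\tilde s(\bm c,f)
\end{equation}
for $0<z<z_{\max}$, $\bm x\in X$ and $f>f_0(\bm c)$. We call $(\tilde m,\tilde\lambda,\tilde u,\tilde s)$ a \emph{rival} if it satisfies equation (\ref{eq:rival}), $\tilde m$ obeys (A1) and $\tilde u$ is $C^1$. Let SNe Ia fix the distance for $z\le z_c$, where $0<z_c<z_{\max}$.

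\begin{theorem}
Assume (A1)--(A3). Every rival with $\tilde m=m$ for $z\le z_c$ has $\tilde m=m$ up to $z_{\max}$, unless both of the following hold:
\begin{itemize}
\item[(i)] $d_L=C[(1+z)^{p_1}-(1+z)^{p_2}]$ for $z\le z_c$, with $C>0$ and $p_1>p_2$;
\item[(ii)] $e^{-y/2}$ has a gamma distribution at every $\bm x\in X$.
\end{itemize}
Conversely, for every distance of the form (i) there are two models obeying (A1)--(A3) that have this distance for $z\le z_c$ and the same $p$, but different distances beyond $z_c$.
\end{theorem}

\noindent\textit{Proof.} Put $\Delta=\tilde M-M$ and $D=\bm\nu\cdot\nabla_{\bm x}$, and let a dot denote $d/d\zeta$. By (A1), $\Delta$ is $C^1$ up to $\zeta=0$, and $\zeta\dot M\to2$ as $\zeta\to0$. We have $\Delta(0)=0$, and we set $\delta=-\dot\Delta(0)$.

(a) \textit{Removing the selection.} Differentiate equation (\ref{eq:rival}) with respect to $\zeta$ at fixed $(\bm c,f)$. Both $s$ and $\tilde s$ disappear. Suppressing the argument $\bm x$, we get
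\begin{equation}
\dot MK(y)+Du(y)=(\dot M+\dot\Delta)\tilde K(y+\Delta)+D\tilde u(y+\Delta).
\end{equation}
At fixed $\zeta$ and $\bm x\in X$ this holds for all large $y$. At any fixed $y$ and $\bm x\in X$ it holds for all small $\zeta$, since $f=y-M\to\infty$.

Dividing by $\dot M$ and letting $\zeta\to0$ gives $\tilde K=K$ on $\mathbb R\times X$. Thus $\tilde u=u+n(\bm x)$ for some function $n$, and
\begin{equation}\label{eq:master}
\dot\Delta K(y+\Delta)+\dot M\,[K(y+\Delta)-K(y)]+Du(y+\Delta)-Du(y)=-Dn .
\end{equation}
Let $\zeta\to0$ once more. Since $\dot M\Delta\to-2\delta$,
\begin{equation}\label{eq:limit}
\delta\,(K+2\partial_yK)=Dn\qquad\text{on }\mathbb R\times X .
\end{equation}

(b) \textit{The case $\delta=0$.} Now $Dn=0$. On the supernova range $\Delta=-\delta\zeta=0$. Let $[0,\zeta_1]$ be the largest initial interval on which $\Delta$ vanishes, and suppose that it ends before $z_{\max}$.

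Fix $\bm x\in X$. By (A3) we can choose $y$ with $K(y)\neq0$, so large that equation (\ref{eq:master}) holds for all $\zeta$ near $\zeta_1$. There $K(y+\Delta)$ is bounded away from zero, $\dot M$ is bounded, and $K$ and $Du$ are locally Lipschitz. Hence $|\dot\Delta|\le{\rm const}\times|\Delta|$. Gronwall's inequality gives $\Delta=0$ near $\zeta_1$, a contradiction. So $\Delta\equiv0$. As $\tilde\lambda-\lambda=\delta=0$, we have $\tilde m=m$.

(c) \textit{The case $\delta\ne0$.} Solving equation (\ref{eq:limit}) gives $Dn=\delta\,k$ and
\begin{equation}\label{eq:form}
K=k(\bm x)+B(\bm x)e^{-y/2},\qquad u=k(\bm x)\,y-2B(\bm x)e^{-y/2}+\rho(\bm x).
\end{equation}
The coefficients are differentiable, being linear combinations of the values of $u$ at three values of $y$. Insert this into equation (\ref{eq:master}) and compare the coefficients of $1$ and $e^{-y/2}$. At every redshift,
\begin{equation}\label{eq:two}
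(\dot\Delta+\delta)\,k+\Delta\,Dk=0,\qquad
\dot\Delta B=(\dot MB-2DB)(e^{\Delta/2}-1).
\end{equation}
On the supernova range $\Delta=-\delta\zeta$, so the first equation gives $Dk=0$ on $X$. If $k\ne0$ at some $\bm x$, it then gives $\dot\Delta=-\delta$ at every redshift. Since $\Delta=\tilde m-m-\delta\zeta$, this means $\tilde m=m$.

Otherwise $k\equiv0$, and $B\neq0$ by (A3). Then $q\propto\exp(\rho y+4Be^{-y/2})$, which is (ii). On the supernova range the second equation becomes $\dot M=2\eta+\delta/(1-e^{-\delta\zeta/2})$, with $\eta=DB/B$ independent of $\zeta$. Integration gives $d_L\propto(1+z)^{\eta+\lambda/2}\,|(1+z)^{\delta/2}-1|$, which is (i).

(d) \textit{The converse.} Let $\tilde d_L$ obey (A1), equal the expression in (i) for $z\le z_c$, and depart from it beyond. Define $d_L$ by
\begin{equation}
\frac{(1+z)^{p_1}}{d_L}=\frac{(1+z)^{p_2}}{\tilde d_L}+\frac1C .
\end{equation}
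Then $d_L$ obeys (A1), and it equals $\tilde d_L$ exactly where $\tilde d_L$ has the value in (i). Take $\lambda=2p_1$, $\tilde\lambda=2p_2$ and $q=\tilde q=\frac12\exp(-y-e^{-y/2})$. We have $e^{-M/2}=e^{-\tilde M/2}+1/C$, and therefore
\begin{equation}
q(f+M)=e^{\tilde M-M}\exp(-e^{-f/2}/C)\,q(f+\tilde M).
\end{equation}
The choices $S=1$, $\tilde S=\exp(-e^{-f/2}/C)$ and $\tilde G=Ge^{\tilde M-M}$ give the same $p$. \hfill$\square$

\medskip
The exception does not arise in the cases of interest. Gaussian scatter violates (ii). In a flat universe, (i) makes $1/H$ an entire function of $\zeta$. In the $\omega$CDM model, including $\Lambda$CDM, $H^2\propto e^{3\zeta}[\Omega_{\rm M}+(1-\Omega_{\rm M})e^{3\omega\zeta}]$ is entire and has complex zeros whenever $0<\Omega_{\rm M}<1$ and $\omega\ne0$. The identity $H^2(1/H)^2=1$ would extend to these zeros, so (i) fails.

The same equations show how little the supernovae have to supply.

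\begin{theorem}
Assume (A1)--(A3), and use no supernovae. Suppose that $K$ is constant (Gaussian scatter of fixed width), or that for some $\bm x\in X$ the function $K(\cdot,\bm x)$ is not of the form $k+Be^{-\kappa y}$. Then the distances of the rivals are exactly the functions $C(1+z)^{p_0}d_L$ with $C>0$ and $p_0\in\mathbb R$.
\end{theorem}

\noindent\textit{Proof.} Each such function occurs, since $C$ can be absorbed in $q$ and $p_0$ in $\lambda$. Conversely, take any rival and shift the argument of $\tilde u$ so that $\Delta(0)=0$. Step (a) uses nothing else. It suffices to show that $\Delta$ is linear in $\zeta$.

If $K$ is constant, $Du$ does not depend on $y$. Equation (\ref{eq:master}) then reads $\dot\Delta K=-Dn$, so $\dot\Delta$ is constant.

In the other case, work at the stated $\bm x$. Equation (\ref{eq:form}) rules out $\delta\ne0$, so $Dn=0$. Suppose that $\Delta\ne0$ along a sequence $\zeta\to0$, and multiply equation (\ref{eq:master}) by $\zeta/\Delta$. At a point $y$ with $K(y)\ne0$, this shows that $\zeta\dot\Delta/\Delta$ has a finite limit $2\kappa$ along the sequence. At every $y$ it then gives $\kappa K+\partial_yK=0$, which is excluded. So $\Delta$ vanishes near zero, and step (b) gives $\Delta\equiv0$. \hfill$\square$

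\medskip
In principle, therefore, only two external numbers are needed: the Hubble constant and the present deceleration parameter, which fix $C$ and $p_0$.

\section{Distance calibration and tests of cosmological models}

We now turn uniqueness into a reconstruction from $N$ independent bursts. Choose a $C^1$ weight $w(\bm c,f)$ that is positive above the floor and zero elsewhere. Any sufficiently high floor will do, and the sample need not be complete above it. A trial model $\Theta=(\tilde m,\tilde\lambda,\tilde u,\tilde s)$ has $\tilde m$ obeying (A1) and equal to the supernova value for $z\le z_c$. Its functions $\tilde u$ and $\tilde s$ are $C^1$, and all three functions may be neural networks. We use the score-matching loss
\begin{equation}\label{eq:loss}
\mathcal L_N(\Theta)=\frac1N\sum_{i=1}^N\left[wU_\Theta^2+2\partial_f(wU_\Theta)\right]_i,\qquad
U_\Theta=\tilde u(f+\tilde m-\tilde\lambda\zeta,\bm x)+\tilde s(\bm c,f).
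\end{equation}
It contains no burst rate, no normalizing integral and no extrapolated supernova distance.

Let $\mathcal T$ be a compact metric space of trial models containing the true model $\Theta_0$. We require the following regularity. The terms $wU_\Theta^2$ and $\partial_f(wU_\Theta)$ are continuous in $\Theta$ and dominated by an integrable function. The product $wU_\Theta p$ vanishes at both ends of the range of $f$. Finally, $\tilde m-m$ depends continuously on $\Theta$ in the supremum norm.

Such classes can be infinite-dimensional. For example, suppose that $w$ and $\partial_fw$ are bounded and that $(f,\bm c,m)$ has finite second moments. By the Arzel\`a--Ascoli theorem, it is then enough to take the closure of a class with fixed bounds on $\tilde\lambda$, on the first two derivatives of $\ln(\tilde d_L/z)$, and on the values at the origin and the first three derivatives of $\tilde u$ and $\tilde s$.

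\begin{theorem}
Assume (A1)--(A3), and that (i) and (ii) do not both hold. Let $\hat\Theta$ minimize $\mathcal L_N$, to within $o(1)$, over subsets $\mathcal T_N\subset\mathcal T$ whose distance from $\Theta_0$ tends to zero. Then, with probability one, $\sup_{0<z\le z_{\max}}|\hat\mu(z)-\mu(z)|\to0$.
\end{theorem}

\noindent\textit{Proof.} Since $U_{\Theta_0}=\partial_f\ln p$, integration by parts gives $\E[\partial_f(wU_\Theta)]=-\E[wU_\Theta U_{\Theta_0}]$. Hence $\mathcal L=\E\mathcal L_N$ satisfies
\begin{equation}
\mathcal L(\Theta)-\mathcal L(\Theta_0)=\E\left[w(U_\Theta-U_{\Theta_0})^2\right].
\end{equation}
By continuity and (A2), every minimizer of $\mathcal L$ satisfies equation (\ref{eq:rival}). By Theorem 1 it has $\tilde m=m$.

For a compact, continuous and dominated family, $\mathcal L$ is continuous and $\sup_{\mathcal T}|\mathcal L_N-\mathcal L|\to0$ almost surely (the uniform law of large numbers; van der Vaart 1998, Example 19.8). Comparing $\hat\Theta$ with elements of $\mathcal T_N$ that tend to $\Theta_0$ gives $\mathcal L(\hat\Theta)\to\mathcal L(\Theta_0)$. Thus every limit point of $\hat\Theta$ has the true distance, and compactness completes the proof. \hfill$\square$

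\medskip
For the Combo-relation we can also give an explicit estimator and its errors, without using bursts near $z=0$. Let $q$ be Gaussian with mean $a+\bm\gamma\cdot\bm x$ and variance
\begin{equation}
V=V_0(\bm c)+\bm\xi\cdot\bm\phi(\bm c)>0,
\end{equation}
where $V_0$ and $\bm\phi$ are known continuous functions and $\bm\xi$ is unknown. The reported error bars are included in $\bm c$ as components that do not redshift. In the D'Agostini likelihood, $V_0=\sigma_f^2$, $\bm\phi=(1,\sigma_c^2)$ and $\bm\xi=(\sigma_{\rm int}^2,\gamma^2)$.

Keep the bursts with $z\ge z_{\min}$, where $0<z_{\min}<z_c$, and suppose that
\begin{equation}\label{eq:basis}
m(z)=m_0(z)+\sum_{j=1}^J\theta_jP_j(z).
\end{equation}
Here $m_0$ is the supernova value for $z\le z_c$, with any fixed continuation beyond. The $P_j$ are continuous, linearly independent functions that vanish for $z\le z_c$, such as splines. With $\beta=\lambda+\bm\gamma\cdot\bm\nu$, define
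\begin{equation}
\bm b=(m_0,\zeta,P_1,\dots,P_J),\qquad
\bm t=(-1,\beta,-\theta_1,\dots,-\theta_J),\qquad
\bm\vartheta=(\bm\xi,\beta,\bm\theta).
\end{equation}
Equation (\ref{eq:model}) gives $\partial_f\ln p=\bm t\cdot\bm b/V$ plus a function of $(\bm c,f)$. The average of $\partial_f\ln p$ over $z$ at fixed $(\bm c,f)$ is $\partial_f\ln p(\bm c,f)$, where $p(\bm c,f)$ is the marginal density. Therefore
\begin{equation}\label{eq:score}
\partial_f\ln p=\ell+\frac{\bm t\cdot\bm r}{V},\qquad
\ell=\partial_f\ln p(\bm c,f),\qquad
\bm r=\bm b-\bar{\bm b},\qquad \bar{\bm b}=\E[\bm b\,|\,\bm c,f].
\end{equation}
The unknown $G$ and $S$ have been replaced by two properties of the observed catalogue: the slope $\ell$ of the number counts and the regression $\bar{\bm b}$. These can be learned by score matching and least squares, respectively.

From now on let $w\ge0$ be $C^1$, not identically zero, with compact support above the floor. We assume the following.
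\begin{itemize}
\item[(B)] Where $w>0$, we have $G>0$ for $z_{\min}<z<z_{\max}$, and the components of $\bm\phi$ are linearly independent. On $[z_{\min},z_c]$, $d_L$ is not proportional to a single power of $1+z$.
\end{itemize}
The components of $\bm b$ and the constant function are then linearly independent. Hence ${\rm Cov}(\bm b\,|\,\bm c,f)$ is positive definite where $w>0$.

The calibration has three steps.

(a) Split the catalogue at random into halves. Train estimates $\hat{\bm b}$ and $\hat\ell$ of $\bar{\bm b}$ and $\ell$ on each half, and evaluate them on the other. Keep $\hat{\bm b}$, $\partial_f\hat{\bm b}$ and $\hat\ell$ bounded by a fixed constant on the support of $w$.

(b) With $\bm h=(V_0,\bm\phi)$, compute for each burst
\begin{equation}\label{eq:psi}
\bm g=w\,\bm h\otimes(\bm b-\hat{\bm b}),\qquad
\bm\psi(\bm\vartheta)=V_\vartheta\,(\partial_f\bm g+\bm g\hat\ell)+\bm g\;\bm t_\vartheta\cdot(\bm b-\hat{\bm b}).
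\end{equation}
The subscript $\vartheta$ marks trial values of $V$ and $\bm t$.

(c) The sample mean of $\bm\psi$ is affine in the parameters, $\bar{\bm\psi}=\hat{\bm Y}+\hat Q\bm\vartheta$. Take the least-squares solution
\begin{equation}\label{eq:est}
\hat{\bm\vartheta}=-\hat Q^+\hat{\bm Y},\qquad \hat Q^+=(\hat Q^T\hat Q)^{-1}\hat Q^T .
\end{equation}

Let $e_b$, $e_b'$ and $e_\ell$ be the root-mean-square errors of $\hat{\bm b}$, $\partial_f\hat{\bm b}$ and $\hat\ell$ under $p$ on the support of $w$. Limits of these errors are meant in probability, for both halves.

\begin{theorem}
In this model, assume (B), and let $\bm\vartheta_0$ be the true parameter. If $e_b\to0$, then $\hat{\bm\vartheta}\to\bm\vartheta_0$ in probability, even if $\hat\ell$ is wrong. If also $e_b'\to0$, $e_\ell\to0$ and $\sqrt N\,e_b(e_b+e_\ell)\to0$, then
\begin{equation}
\sqrt N(\hat{\bm\vartheta}-\bm\vartheta_0)\to\mathcal N(0,\Sigma),\qquad
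\Sigma=Q^+\,\E[\bm\psi_0\bm\psi_0^T]\,Q^{+T}.
\end{equation}
Here $Q$ is the limit of $\hat Q$, and $\bm\psi_0$ is $\bm\psi(\bm\vartheta_0)$ computed with the exact $\bar{\bm b}$ and $\ell$. The matrix $\Sigma$ is positive definite, and its sample version $\hat\Sigma$ is consistent.
\end{theorem}

\noindent\textit{Proof.} Condition on the training half. The variance $V_\vartheta$ does not depend on $f$, so integration by parts and equation (\ref{eq:score}) give $\E[V_\vartheta\partial_f\bm g]=-\E[V_\vartheta\,\bm g\,(\ell+\bm t\cdot\bm r/V)]$. Write $\bm b-\hat{\bm b}=\bm r+(\bar{\bm b}-\hat{\bm b})$. The terms linear in $\bm r$ have zero mean, because $\E[\bm r\,|\,\bm c,f]=0$. This leaves the exact identity
\begin{equation}\label{eq:mean}
\E\bm\psi(\bm\vartheta)=Q(\bm\vartheta-\bm\vartheta_0)
+\E\Big[w\,\bm h\otimes(\bar{\bm b}-\hat{\bm b})\big\{V_\vartheta(\hat\ell-\ell)+\bm t_\vartheta\cdot(\bar{\bm b}-\hat{\bm b})\big\}\Big].
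\end{equation}
The matrix $Q$ does not depend on the networks. With $\bm t'=\bm t_\vartheta-\bm t$ and $V'=V_\vartheta-V$, it is given by
\begin{equation}\label{eq:Q}
Q(\bm\vartheta-\bm\vartheta_0)=\E[\bm g_0Z],\qquad
\bm g_0=w\,\bm h\otimes\bm r,\qquad
Z=\bm r\cdot\left(\bm t'-\bm t\,V'/V\right).
\end{equation}
The last term of equation (\ref{eq:mean}) is affine in $\bm\vartheta$. By the Cauchy--Schwarz inequality its coefficients are $O[e_b(e_b+e_\ell)]$.

We next show that $Q$ has full column rank. Suppose that $\E[\bm g_0Z]=0$. Both $V$ and $V'$ are linear combinations of the components of $\bm h$, so $\E[wV\bm rZ]=\E[wV'\bm rZ]=0$. Contract the first with $\bm t'$ and the second with $\bm t$, and subtract. The result is $\E[wVZ^2]=0$. Since ${\rm Cov}(\bm b\,|\,\bm c,f)$ is positive definite, $\bm t'=\bm tV'/V$ where $w>0$. The first components of $\bm t'$ and $\bm t$ are $0$ and $-1$. Thus $V'=0$ and $\bm t'=0$, and (B) gives $\bm\vartheta=\bm\vartheta_0$.

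On each half the summands are bounded and conditionally independent. If $e_b\to0$, Chebyshev's inequality and equation (\ref{eq:mean}) give $\hat Q\to Q$ and $\bar{\bm\psi}(\bm\vartheta_0)\to0$. Consistency follows from
\begin{equation}
\hat{\bm\vartheta}-\bm\vartheta_0=-\hat Q^+\bar{\bm\psi}(\bm\vartheta_0).
\end{equation}
Under the further conditions, $\bm\psi(\bm\vartheta_0)-\bm\psi_0$ has conditional mean $o_P(N^{-1/2})$ and conditional second moment $o_P(1)$. Hence $\sqrt N\bar{\bm\psi}(\bm\vartheta_0)=N^{-1/2}\sum_i\bm\psi_{0,i}+o_P(1)$, and the central limit theorem gives the stated limit. The same mean-square convergence gives $\hat\Sigma\to\Sigma$.

Finally, suppose that $\bm v^T\Sigma\bm v=0$, so that $\bm v^TQ^+\bm\psi_0=0$ almost surely. By equation (\ref{eq:score}), $\bm\psi_0=V\partial_f(\bm g_0p)/p$. Thus $\bm v^TQ^+\bm g_0p$ is constant in $f$, and it vanishes because $w$ has compact support. Equation (\ref{eq:Q}) now gives $\bm v^T=\bm v^TQ^+Q=0$. \hfill$\square$

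\medskip
The networks may converge much more slowly than the distances: $e_b$ and $e_\ell$ of order $o(N^{-1/4})$ suffice. For a particular architecture this is a hypothesis to be checked. Classical smoothers may be used instead. Where the density is bounded below, a regression function or density of $d+1$ variables with $n_s$ derivatives can be estimated at the rate $N^{-n_s/(2n_s+d+1)}$, and its gradient at the rate $N^{-(n_s-1)/(2n_s+d+1)}$ (Stone 1980, 1982). These rates meet our conditions when $n_s>(d+3)/2$.

Theorem 4 gives a confidence band for the whole Hubble diagram. Let $\chi^2_{J,\rm CL}$ be the quantile of the $\chi^2_J$ distribution at confidence level CL, and let $\hat\Sigma_\theta$ be the block of $\hat\Sigma$ belonging to $\bm\theta$. By the Cauchy--Schwarz inequality,
\begin{equation}
|\hat\mu(z)-\mu(z)|\le\frac{2.5}{\ln10}\left[\frac{\chi^2_{J,\rm CL}}{N}\,\bm P(z)^T\hat\Sigma_\theta\bm P(z)\right]^{1/2}
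\end{equation}
holds for all $z_c<z\le z_{\max}$ simultaneously, with asymptotic probability at least CL.

To constrain the $\Lambda$CDM or $\omega$CDM model, take $m_0$ beyond $z_c$ to be the model prediction. At the true cosmological parameters, equation (\ref{eq:basis}) is exact with $\bm\theta=0$, whatever basis is used. Therefore
\begin{equation}
\chi^2_{\rm GRB}(\Omega_{\rm M},\omega)=N\hat{\bm\theta}^T\hat\Sigma_\theta^{-1}\hat{\bm\theta}\le\chi^2_{J,\rm CL}
\end{equation}
defines a region of asymptotic coverage CL for every admissible $G$, $S$ and $\lambda$.

This robustness has a statistical cost, part of which no method can avoid. As an illustration, place 31 bursts at each of $z=0.5$, 1 and 2, and 80 at $z=3$, matching the subsample sizes of T21. Consider only the family (\ref{eq:shrink}), with $\gamma$ known and with $a$, $\beta$, $\epsilon$, $\sigma$ and the distance at $z=3$ unknown. For $\Omega_{\rm M}=0.3$ and $H_0=70\ {\rm km\,s^{-1}\,Mpc^{-1}}$, the four distances are $2.833$, $6.608$, $15.54$ and $25.42$ Gpc.

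The vector $(1,\zeta,m)$ at $z=3$ is a combination of its values at the three lower redshifts, with weights $W\approx(0.48,-1.52,2.05)$. The four Gaussian means and the variance are independent parameters. Propagating the errors of the means gives the Cram\'er--Rao bound
\begin{equation}
{\rm Var}\,\hat\mu(z=3)\ge\frac{\sigma_{\rm obs}^2}{(1-\epsilon)^2}\left(\frac{\sum_jW_j^2}{31}+\frac1{80}\right),
\end{equation}
where $\sigma_{\rm obs}$ is the observed scatter in magnitudes. For a scatter of $0.28$ dex (Muccino et al. 2021), the standard error is at least about $0.34$ mag. Assuming no selection and no evolution would give $0.11$ mag. However, the first error decreases as $N^{-1/2}$, while the second omits the bias in equation (\ref{eq:shrink}).

\section{Discussions and conclusions}

We have shown that the observed distribution of GRBs, together with supernova distances at low redshift, determines the Hubble diagram over the full redshift range of the bursts. The selection function, the burst rate, the form and scatter of the correlation, and the index of luminosity evolution may all be unknown. The exceptional low-redshift distance laws are characterized exactly. The loss (\ref{eq:loss}) recovers the distance in the general model, and the estimator (\ref{eq:est}) does so at the parametric rate for the Combo-relation. The same arguments apply to the Amati relation and to the ultraviolet--X-ray relation of quasars.

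In T21 the network predicts distances where it has no training data, and its error passes into the calibration at first order. In our estimator the networks are evaluated only within the observed distribution of bursts, and their errors bias the result at second order. Later calibrations that avoid extrapolation (Hong et al. 2026a,b; Caterino et al. 2026) fit the relation to the detected bursts, so they remain exposed to the bias in equation (\ref{eq:shrink}). Tests of the slope in narrow bins cannot detect that bias. Unlike the Efron--Petrosian correction, our method requires neither completeness above a boundary nor an assumed distance at high redshift.

Two physical assumptions remain. First, the evolution must follow one power law at all redshifts. Some such restriction is unavoidable, because equation (\ref{eq:model}) contains distance and evolution only through $M$. This is the degeneracy discussed by Petrosian et al. (2022) and Lusso et al. (2025), and Theorem 2 shows when it reduces to two numbers. Second, the probability of entering the catalogue must factorize into a function of $(z,\bm c)$ and a function of $(\bm c,f)$. The observables that control the trigger and the follow-up must therefore be recorded, and the correlation must be understood as conditional on them.

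We have also treated the supernova distances as exact, and their covariance must be propagated in an application. Measurement errors are modelled as in the D'Agostini likelihood. Theorems 1--3 use the limit $z\to0$, where bursts are rare, although Theorem 4 does not. The confidence statements are asymptotic, and we have not examined their accuracy for a few hundred bursts. We do not obtain a new value of $\Omega_{\rm M}$ or a smaller error bar from present data. The gain is a calibration that converges to the true distance under selection and evolution for which the standard one does not.

\section*{Data Availability}
No new data were generated. All numerical values are quoted from the cited papers or follow from the formulae in the text and standard flat $\Lambda$CDM distances.

\end{document}
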